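\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\K{{\mathbb K}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\im}{im}

\title{Three dimensional Sklyanin algebras and Pascal's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $Q$ be the algebra over a field $\K$ with generators $x,y,z$ and relations
$pyz+qzy+rxx=pzx+qxz+ryy=pxy+qyx+rzz=0$, where $p,q,r\in\K$. It is known that $Q$ is always
Koszul, and that its Hilbert series is $(1-t)^{-3}$ precisely when at most one parameter
vanishes and $p^3$, $q^3$, $r^3$ are not all equal. Artin, Tate and Van den Bergh obtained
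the main case from the geometry of plane cubics, and Iyudu and Shkarin gave two proofs by
Gr\"obner bases.

We give a short proof by linear algebra. Pascal's rule bounds from above the quotients of
$Q$ by all right ideals generated by linear forms, and this bound forces the Koszul complex
to be exact. The argument is the same in every characteristic and for all non-degenerate
parameters. The only computation it needs for these parameters is that of three $2\times2$
minors.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

Sklyanin algebras on three generators form the principal family in the Artin--Schelter
theory of regular algebras \cite{AS}. Their three short relations come from a cubic
potential, yet finding the dimensions of their graded components for all values of the
parameters has required substantial work. Our aim is to show that very little is needed.

We work over a field $\K$ of any characteristic. Let $V$ be the vector space with basis
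$x,y,z$, and let $F=\bigoplus_n V^n$ be the free algebra on these letters. If $P$ and $P'$
are subspaces of an algebra, then $PP'$ is the span of the products of their elements. For a
subspace $R\subseteq V^2$, the {\it quadratic algebra} $A=A(V,R)$ is the quotient of $F$ by
the ideal generated by $R$. We denote its graded components by $A_n$, identify $A_1$ with
$V$, and put $A_n=\{0\}$ for $n<0$. Its {\it Hilbert series} is
$H_A(t)=\sum_n(\dim A_n)t^n$. As in \cite{IS1}, we call $A$ a {\it PHS} (polynomial Hilbert
series) if $H_A(t)=(1-t)^{-3}$. We call $A$ {\it Koszul} if the trivial right module $\K$
has a graded free resolution whose $m^{\rm th}$ term is generated in degree $m$ for each $m$.

The {\it Sklyanin algebra} $Q^{p,q,r}$, where $p,q,r\in\K$, is the algebra $A(V,R)$ with $R$
spanned by
\begin{equation}\label{rel}
f_1=rxx+pyz+qzy,\qquad f_2=ryy+pzx+qxz,\qquad f_3=rzz+pxy+qyx.
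\end{equation}
The triple $(p,q,r)$ is called {\it degenerate} if at least two of its entries are zero or
if $p^3=q^3=r^3$.

Artin, Tate and Van den Bergh \cite{ATV1} proved that $Q^{p,q,r}$ is a Koszul PHS for every
non-degenerate triple; see also Odesskii and Feigin \cite{OF}. The proof in \cite{ATV1}
passes through the twisted homogeneous coordinate ring of a plane cubic. Degenerate triples
were studied by Walton \cite{W} and Smith \cite{S}. Iyudu and Shkarin \cite{IS1} proved the
following complete statement without geometry, by a long Gr\"obner basis analysis of a module
over the quotient of $Q^{p,q,r}$ by a central cubic element.

\begin{theorem}\label{main}
Over any field $\K$, all Sklyanin algebras $Q^{p,q,r}$ are Koszul. Those which are PHS are
exactly the ones with $(p,q,r)$ non-degenerate.
\end{theorem}

The simplest earlier proof that we know is the second one by Iyudu and Shkarin \cite{IS2}.
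It excludes characteristic $3$, treats several families of parameters separately, and makes
four successive linear substitutions in order to find the leading monomials of a Gr\"obner
basis, which is infinite in general. It also takes from \cite{IS1} a computation of the dual
algebra and a lower estimate for the Hilbert series, which rests on Drinfeld's theorem on
families of Koszul algebras.

None of these steps is used below. For a non-degenerate triple and $A=Q^{p,q,r}$, we show
that for {\it every} subspace $U\subseteq V$ of codimension $k$, the components of $A/UA$
are no larger than those of the polynomial ring in $k$ variables. Considering all $U$ at once
reduces the induction step to Pascal's rule, and there are no coefficients to keep track of.
The cases $k=2$ and $k=3$ of this estimate then give the Hilbert series and Koszulity
together, one degree at a time.

Several ingredients are borrowed. The complex (\ref{koco}) and the rank condition of
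Lemma~\ref{rank} come from \cite{AS,ATV1}. The modules $A/UA$ include the point and line
modules, which are studied in \cite{ATV2} once regularity is known. Linear modules also
feature in the geometric treatment of higher dimensional Sklyanin algebras by Tate and Van
den Bergh \cite{TV}. Adding one linear generator at a time to a right ideal is the idea of
the Koszul filtrations of Conca, Trung and Valla \cite{CTV} and Piontkovski \cite{P}. That
method requires certain colon ideals to be known exactly, while we need only an inclusion in
degree one. Trapping $H_A$ between two estimates, and obtaining Koszulity from the
injectivity of multiplication by a generator, is the plan of \cite{IS1,IS2}, and one
particular quotient $A/UA$ with $\dim U=2$ is analysed in \cite{IS2}. Our contribution is the
direct proof of the estimate for all $U$, and the observation that it supplies the opposite
estimate as well.

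Section~\ref{s2} recalls two standard facts. In Section~\ref{s3} we dispose of the degenerate
triples and compute the minors. Section~\ref{s4} contains the proof of Theorem~\ref{main},
and Section~\ref{s5} records two further consequences of the argument.

\section{General background}\label{s2}

Let $A=A(V,R)$. Our first fact is the usual beginning of a free resolution of $\K$. Elements
of $A^3$ and $F^3$ are written as columns.

\begin{lemma}\label{start}
Let $f_1,f_2,f_3$ span $R$, and let $M$ be the $3\times3$ matrix with entries in $V$ such
that $(x,y,z)M=(f_1,f_2,f_3)$ in $F$. Then $u\in A^3$ satisfies $(x,y,z)u=0$ if and only if
$u=Mw$ for some $w\in A^3$.
\end{lemma}

\begin{proof}
The `if' part is clear. Suppose that $(x,y,z)u=0$ and lift $u$ to $\tilde u\in F^3$. The
ideal $I$ of relations satisfies $I=VI+RF$. Hence $(x,y,z)\tilde u=(x,y,z)(g+Mw)$ in $F$,
where $w\in F^3$ and the entries of $g$ lie in $I$. Comparing first letters gives
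$\tilde u=g+Mw$, and so $u=Mw$ over $A$.
\end{proof}

The second fact is needed only for degenerate triples. It combines the diamond lemma with
Priddy's theorem; see \cite[Chapter~4, Theorems~2.1 and~3.1]{PP}. Order the words of each
degree lexicographically with $x>y>z$. Call a word {\it normal} if none of its subwords is
the leading monomial of a non-zero element of $R$. Normal words always span $A$.

\begin{lemma}\label{pbw}
If the normal words of degree $3$ are linearly independent in $A$, then $A$ is Koszul.
\end{lemma}

Note also that $A_3=V^3/(RV+VR)$. Therefore
\begin{equation}\label{a3}
\dim A_3=9+\dim(RV\cap VR)\qquad\text{whenever }\dim R=3.
\end{equation}

\section{Elementary observations}\label{s3}

In this section and the next, $A=Q^{p,q,r}$ and $R$ is the span of the relations
(\ref{rel}). These have no monomials in common, so they are linearly independent unless
$p=q=r=0$. In $F$ we have
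\begin{equation}\label{mat}
(x,y,z)M=(f_1,f_2,f_3),\quad
M\begin{pmatrix}x\\y\\z\end{pmatrix}=\begin{pmatrix}f_1\\f_2\\f_3\end{pmatrix},
\quad\text{where}\quad
M=\begin{pmatrix}rx&qz&py\\ pz&ry&qx\\ qy&px&rz\end{pmatrix}.
\end{equation}

\subsection{Degenerate triples}

\begin{lemma}\label{dege}
If $(p,q,r)$ is degenerate, then $A$ is Koszul and is not a PHS.
\end{lemma}

\begin{proof}
We show that the normal words of degree $3$ are linearly independent and that there are more
than $10$ of them. By Lemma~\ref{pbw}, this is enough.

If at least two parameters vanish, then $R$ is spanned by monomials, and the normal words
form a basis of $A$. Either $R=\{0\}$ or each letter has exactly one forbidden successor.
Thus there are $27$ or $12$ normal words of degree $3$.

Otherwise $p^3=q^3=r^3\neq0$. Dividing the relations by $r$, we may assume that
$r=p^3=q^3=1$. The leading monomials are $xx$, $xy$, $xz$, so a word is normal when $x$
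occurs at most in its last position. There are $12$ such words of degree $3$. In $F$ we have
\begin{align*}
xf_1+yf_2+zf_3&=f_1x+f_2y+f_3z,\\
xf_3+p^2q^2\,yf_1+pq\,zf_2&=p\,f_1y+q^2f_2z+p^2q\,f_3x,\\
xf_2+p^2q^2\,zf_1+pq\,yf_3&=q\,f_1z+p^2f_3y+pq^2f_2x.
\end{align*}
The first identity follows from (\ref{mat}). Both sides of the second are equal to
$$
xzz+p\,xxy+q\,xyx+p^2q^2\,yxx+q^2\,yyz+p^2\,yzy+pq\,zyy+p^2q\,zzx+pq^2\,zxz.
$$
The third is the second with $y,z$ interchanged and $p,q$ interchanged, an operation which
fixes $f_1$ and swaps $f_2$ with $f_3$. These three elements of $RV\cap VR$ are linearly
independent, because their parts beginning with $x$ are $xf_1$, $xf_3$, $xf_2$. By
(\ref{a3}), $\dim A_3\geq12$. Hence the $12$ normal words, which span $A_3$, are linearly
independent.
\end{proof}

\subsection{A rank estimate for non-degenerate triples}

For a linear functional $\xi$ on $V$, define a linear map $\delta_\xi:V^2\to V$ by
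$\delta_\xi(uw)=\xi(u)w$ for $u,w\in V$.

\begin{lemma}\label{rank}
If $(p,q,r)$ is non-degenerate, then
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{rank}.1)] $\dim\delta_\xi(R)\geq2$ for every non-zero functional $\xi$ on $V;$
\item[\rm(\ref{rank}.2)] no non-zero element of $R$ has the form $uw$ with $u,w\in V$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a,b,c$ be the values of $\xi$ at $x,y,z$, and consider
$$
M_\xi=\begin{pmatrix}ra&qc&pb\\ pc&rb&qa\\ qb&pa&rc\end{pmatrix}.
$$
The rows of $M_\xi$ are the coordinates of $\delta_\xi f_1$, $\delta_\xi f_2$,
$\delta_\xi f_3$. The transpose of $M_\xi$ is the coefficient matrix of $af_1+bf_2+cf_3$,
with rows indexed by the first letter and columns by the second. The coefficient matrix of a
product $uw$ has rank at most $1$. So both statements follow if $M_\xi$ has rank at least $2$
whenever $(a,b,c)\neq(0,0,0)$.

Suppose that the rank is at most $1$. A cyclic shift of $a,b,c$ only permutes the rows and
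columns of $M_\xi$, so we may assume that $a\neq0$. The three $2\times2$ minors complementary
to the entries $ra$, $pa$, $qa$ vanish. With $\lambda=bc/a^2$, this reads
$$
pq=\lambda r^2,\qquad qr=\lambda p^2,\qquad pr=\lambda q^2.
$$
If $\lambda=0$, then at least two of $p,q,r$ are zero. If $\lambda\neq0$, then $p^3$, $q^3$
and $r^3$ are all equal to $pqr/\lambda$. Both conclusions contradict non-degeneracy.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s4}

In view of Lemma~\ref{dege}, we assume that $(p,q,r)$ is non-degenerate. By (\ref{mat}), we
have a complex of graded free right $A$-modules, augmented to $\K$,
\begin{equation}\label{koco}
0\longrightarrow A\stackrel{d_3}{\longrightarrow}A^3\stackrel{d_2}{\longrightarrow}A^3
\stackrel{d_1}{\longrightarrow}A\longrightarrow\K\longrightarrow0,
\end{equation}
where $d_1$, $d_2$, $d_3$ are the left multiplications by $(x,y,z)$, $M$ and $(x,y,z)^T$, and
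the source of $d_m$ is generated in degree $m$. It suffices to prove that (\ref{koco}) is
exact and that $H_A(t)=(1-t)^{-3}$. Extension of the ground field does not affect these two
statements or non-degeneracy. Hence we may assume that $\K$ is algebraically closed.

Let $h_k(n)$ be the coefficient of $t^n$ in $(1-t)^{-k}$, so that $h_k(n)=0$ for $n<0$. These
numbers obey Pascal's rule
\begin{equation}\label{pascal}
h_k(n)=h_k(n-1)+h_{k-1}(n)\qquad(k\geq1).
\end{equation}

\subsection{Upper estimate for the modules $A/UA$}

\begin{lemma}\label{step}
For every subspace $U\neq V$ of $V$, there are $v\in V\setminus U$ and a subspace
$U'\subseteq V$ such that $\dim U'=\dim U$ and $vU'\subseteq UV$ in $A$.
\end{lemma}

\begin{proof}
If $U=\{0\}$, take any $v\neq0$ and $U'=\{0\}$.

Let $\dim U=2$. Write $U=\ker\xi$ and pick $v$ with $\xi(v)=1$. Since $u-\xi(u)v\in U$ for
all $u\in V$, we have $f-v\,\delta_\xi f\in UV$ for all $f\in V^2$. Thus
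$v\,\delta_\xi(R)\subseteq UV$ in $A$. By (\ref{rank}.1), $\delta_\xi(R)$ contains a
$2$-dimensional subspace, which we take for $U'$.

Finally, let $U=\K u$ with $u\neq0$. The functionals $\xi$ vanishing at $u$ form a
$2$-dimensional space. On this space, the determinant of $\delta_\xi:R\to V$ with respect to
fixed bases is a cubic form in two variables, possibly zero. As $\K$ is algebraically closed,
the form vanishes at some $\xi\neq0$. Choose a non-zero $f\in R$ with $\delta_\xi f=0$, that
is, $f\in(\ker\xi)V$. Extend $u$ to a basis $u,v$ of $\ker\xi$ and write $f=uw+vw'$ with
$w,w'\in V$. By (\ref{rank}.2), $w'\neq0$. Since $vw'=-uw$ in $A$, we can take $U'=\K w'$.
\end{proof}

\begin{lemma}\label{upper}
If $U$ is a subspace of $V$ of codimension $k$, then $\dim(A_n/UA_{n-1})\leq h_k(n)$ for all
$n\geq0$.
\end{lemma}

\begin{proof}
We use induction on $n+k$, for all $U$ simultaneously. The cases $n=0$ and $k=0$ are trivial.
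Let $n,k\geq1$, take $v$ and $U'$ from Lemma~\ref{step}, and put $W=U+\K v$. Since
$vU'A_{n-2}\subseteq UA_{n-1}$, left multiplication by $v$ gives the first arrow of an exact
sequence
$$
A_{n-1}/U'A_{n-2}\longrightarrow A_n/UA_{n-1}\longrightarrow A_n/WA_{n-1}\longrightarrow0.
$$
The codimensions of $U'$ and $W$ are $k$ and $k-1$. By the induction hypothesis and
(\ref{pascal}), the middle space has dimension at most $h_k(n-1)+h_{k-1}(n)=h_k(n)$.
\end{proof}

\subsection{Exactness of the complex}

We prove by induction on $n$ that $\dim A_n=h_3(n)$ and that (\ref{koco}) is exact in degree
$n$. This is clear for $n\leq0$. Let $n\geq1$ and assume that $\dim A_j=h_3(j)$ for all $j<n$.
The degree $n$ part of (\ref{koco}) is
$$
0\longrightarrow A_{n-3}\stackrel{d_3}{\longrightarrow}(A_{n-2})^3
\stackrel{d_2}{\longrightarrow}(A_{n-1})^3\stackrel{d_1}{\longrightarrow}A_n
\longrightarrow0.
$$
Here $d_1$ is onto, and $\ker d_1=\im d_2$ by Lemma~\ref{start}.

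Next, $d_3$ is injective. This is trivial for $n<3$. For $n\geq3$, Lemma~\ref{upper} with
$U=\K x$ gives
$$
\dim xA_{n-3}\geq\dim A_{n-2}-h_2(n-2)=h_3(n-2)-h_2(n-2)=h_3(n-3)=\dim A_{n-3}.
$$
So the first coordinate $u\mapsto xu$ of $d_3$ is already injective on $A_{n-3}$.

The only homology that can remain is $\ker d_2/\im d_3$. Denote its dimension by $e$.
Counting dimensions, we get
$$
\dim A_n=3h_3(n-1)-3h_3(n-2)+h_3(n-3)+e=h_3(n)+e,
$$
where the last equality holds because $(1-t)^3\sum_jh_3(j)t^j=1$. But Lemma~\ref{upper} with
$U=\{0\}$ says that $\dim A_n\leq h_3(n)$. Hence $e=0$ and $\dim A_n=h_3(n)$. This completes
the induction and the proof of Theorem~\ref{main}.\qed

\section{Corollaries of the proof}\label{s5}

The resolution just obtained is self-dual, which gives the Gorenstein condition in the
definition of Artin--Schelter regularity.

\begin{corollary}\label{reg}
Let $A=Q^{p,q,r}$ with $(p,q,r)$ non-degenerate. Then ${\rm Ext}^i_A(\K,A)$ is zero for
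$i\neq3$ and is one-dimensional for $i=3$.
\end{corollary}

\begin{proof}
Applying ${\rm Hom}_A(\,\cdot\,,A)$ to the free modules in (\ref{koco}) transposes the three
matrices and replaces $A$ by its opposite algebra, which is $Q^{q,p,r}$. The matrix $M^T$ is
$M$ with $p$ and $q$ interchanged. Thus we obtain the free resolution (\ref{koco}) of $\K$
for the non-degenerate triple $(q,p,r)$.
\end{proof}

The particular shape of the relations played almost no part in Section~\ref{s4}. The same
proof gives the next statement, which should be compared with the regularity of
non-degenerate standard algebras proved in \cite{ATV1}.

\begin{proposition}\label{gen}
Let $\K$ be algebraically closed, and let $A=A(V,R)$, where $\dim R=3$ and $R$ satisfies
$(\ref{rank}.1)$ and $(\ref{rank}.2)$. Then $\dim A_n\leq\frac{(n+1)(n+2)}2$ for all
$n\geq0$. If $\dim A_3=10$, then $A$ is a Koszul PHS.
\end{proposition}

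\begin{proof}
The proofs of Lemmas~\ref{step} and~\ref{upper} use only these hypotheses, whence the
inequality. Let $\dim A_3=10$, let $f_1,f_2,f_3$ be a basis of $R$, and take $M$ as in
Lemma~\ref{start}. By (\ref{a3}), there are $l_1,l_2,l_3\in V$, not all zero, such that
$f_1l_1+f_2l_2+f_3l_3\in VR$. Comparing first letters, we see that the entries of
$M(l_1,l_2,l_3)^T$ lie in $R$. So (\ref{koco}) is a complex if $d_3$ is taken to be
multiplication by $(l_1,l_2,l_3)^T$. The induction of Section~\ref{s4} now applies with a
non-zero $l_j$ in place of $x$.
\end{proof}

The finer results of \cite{ATV1,ATV2}, that non-degenerate Sklyanin algebras are Noetherian
and have no zero divisors, are not part of Theorem~\ref{main} and are not reproved here.

\end{document}
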